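\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\1}{\mathbf 1}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{The Final Graph of the Offended Voter Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the offended voter model, two neighbours who disagree either settle on one opinion, with probability $q$, or lose their edge for good. We describe the network that is left when both opinions survive. For every $q\in(0,1)$, only a linear number of the $\binom N2$ initial edges remain, and each opinion has at most one component of linear size. For small $q$ we locate the breaking point seen in simulations by Gil and Zanette and by Eichhorn, Hermann and Seiler. Up to logarithmic factors, it lies at a minority fraction of $\sqrt q$. Above this value, each opinion forms one community containing almost all of its holders. Below it, down to $q^{9/10}$, almost every member of the minority is isolated. The proofs combine an exact conservation law with an averaging principle that follows the network from degree $N$ down to bounded degree.\\
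{\footnotesize\textit{2020 Mathematics Subject Classification --} Primary 60K35, Secondary 05C80, 91D30}
\end{abstract}

\section{Introduction}

\paragraph*{Motivation}
Coevolving voter models were proposed to explain how disagreement breaks a society into communities. The founding papers of Holme and Newman \cite{HN} and of Gil and Zanette \cite{GZ} are about the network at absorption: how many communities it has, how large they are, and how well they are connected. Durrett et al.\ \cite{Durrett} called the splitting of the network \emph{graph fission}. Rigorous work has mostly addressed other aspects, such as the absorption time and final opinion frequencies under rewiring \cite{BS}, or dense graph limits \cite{AHR,BBHM}.

We consider the model of Gil and Zanette, which Eichhorn, Hermann and Seiler \cite{EHS} named the \emph{offended voter model}. They proved that both opinions survive with positive probability, and they explored the resulting network by simulation. For $q=0.3$ they found about linearly many edges and often two components of linear size. They also found a \emph{breaking point}: once the largest component exceeds about $4N/5$, the second one falls apart. The same change is visible in \cite{GZ}. To our knowledge, none of these features had been proved.

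\paragraph*{Model}
Each of $N$ individuals holds one of two opinions, and in the basic case all pairs are initially linked. In each step a uniformly chosen link between disagreeing individuals is activated. With probability $q$ one of them convinces the other, and otherwise the link is removed.

Suppose that both opinions survive. We show that the final graph then has bounded mean degree, of order $1/q$ for small $q$. It never has two macroscopic components of the same opinion. For small $q$, the fate of the minority is decided by the ratio $\rho^2/q$, where $\rho$ is its final fraction. The minority stays together when this ratio is large and dissolves into isolated individuals when it is small. The precise ranges are given in Theorem~\ref{thm:break}.

\paragraph*{Challenges}
The process makes order $N^2$ steps, but the communities are shaped by the last $O(N)$ of them. We must therefore follow the graph through order $\log N$ halvings of its degree, without duality or monotonicity. Once the degree is bounded, a positive fraction of the vertices behaves atypically. Near the breaking point, the final minority consists of such vertices.

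We first prove that edges disappear almost uniformly until the degree is a large constant. The remaining stage is handled by martingales. They exist because a vertex changes its opinion and loses edges at proportional rates, whatever its neighbours do.

\paragraph*{Structure of the paper}
Section~\ref{sec:model} fixes the notation and Section~\ref{sec:results} states the results. Section~\ref{sec:discussion} explains the exponent $1/2$, relates the proofs to earlier work and lists what remains open. Section~\ref{sec:construction} couples the model with Erd\H{o}s--R\'enyi graphs. The proofs are in Section~\ref{sec:proofs}.

\section{Model and Notation}\label{sec:model}

Fix $q\in(0,1)$ and put
\[
\lambda=\frac{q}{2(1-q)},\qquad \theta=1-q=\frac1{1+2\lambda}.
\]
The state at time $t\ge0$ consists of a graph $G_t$ on $V=\{1,\dots,N\}$ and opinions $\eta_t\in\{0,1\}^V$. We identify a graph with its edge set. A pair of vertices is \emph{discordant} if their opinions differ. Each discordant edge is deleted at rate $1$, and each of its endpoints copies the other at rate $\lambda$. We call a change of opinion a \emph{flip}, and a flip or a deletion a \emph{transition}. The jump chain of this process is the model of \cite{EHS}. It is absorbed in a state $(G_\infty,\eta_\infty)$ without discordant edges.

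We write $\deg_t(x)$ for the degree of $x$, $k_t(x)$ for the number of its discordant edges, and $n_t(x)$ for the number of its neighbours of opinion $1$. Thus
\begin{equation}\label{eq:rates}
x\text{ flips at rate }\lambda k_t(x)\quad\text{and loses an edge at rate }k_t(x).
\end{equation}
Let $\sigma_t=2\eta_t-1$. Let $D_t$ be the number of discordant edges and $Z_t$ the number of vertices of opinion $1$. The \emph{minority fraction} is $\rho_t=\min(Z_t,N-Z_t)/N$. \emph{Segregation} is the event $\rho_\infty>0$.

Throughout, $G_0$ is an Erd\H{o}s--R\'enyi graph $G(N,p_N)$ with $p_N\to p\in[0,1]$ and $Np_N\to\infty$. The complete graph is the case $p_N=1$. The initial opinions may depend on $G_0$, and we assume only that $Z_0/N\to z\in(0,1)$ in probability.

Limits are taken as $N\to\infty$ with $q$ fixed. An event $A$ holds \emph{with high probability (w.h.p.) on $B$} if $\IP(B\setminus A)\to0$.

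\section{Main Results}\label{sec:results}

Our first result says that segregation destroys all but a linear number of edges.

\begin{theorem}[Size of the final graph]\label{thm:size}
Let $q\in(0,1)$ and $u>0$. There are constants $c,c',C>0$ such that, w.h.p.\ on $\{\rho_\infty\ge u\}$,
\[
cN/q\le|G_\infty|\le CN/q
\]
and at least $c'N$ vertices are isolated. For $q\le1/2$, the constants $c$ and $C$ depend only on $u$.
\end{theorem}

So there are linearly many communities. At most two of them are macroscopic.

\begin{theorem}[Uniqueness]\label{thm:unique}
Let $q\in(0,1)$ and $\varepsilon>0$. W.h.p.\ no two components of $G_\infty$ of size at least $\varepsilon N$ hold the same opinion.
\end{theorem}

Our main result determines, for small $q$, when the minority holds together.

\begin{theorem}[Breaking point]\label{thm:break}
There is an absolute constant $C$ with the following property. For every $\varepsilon>0$ there is $q_0>0$ such that both statements below hold for all $q\in(0,q_0)$.
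\begin{enumerate}
\item[(i)] W.h.p.\ on $\{\rho_\infty\ge\sqrt q\,\log^{C}(1/q)\}$, each opinion has a component that contains at least a fraction $1-\varepsilon$ of its holders.
\item[(ii)] W.h.p.\ on $\{q^{9/10}\le\rho_\infty\le\sqrt q\,\log^{-C}(1/q)\}$, the majority has such a component, while at least a fraction $1-\varepsilon$ of the minority is isolated.
\end{enumerate}
\end{theorem}

The following exact identity is used in the proofs. It also gives an explicit criterion, valid for every $q$, for the majority to form a macroscopic community.

\begin{proposition}[Conservation law]\label{prop:cons}
For $S\subset V$, let $\partial_t(S)$ and $e_t(S)$ count the edges of $G_t$ with exactly one and with both endpoints in $S$. From any initial state,
\[
M^S_t=(1-q)^{\partial_t(S)}\Big(\frac{1-q}{1+q}\Big)^{e_t(S)}\prod_{x\in S}\sigma_t(x)
\]
is a martingale. In our setting, w.h.p.
\begin{equation}\label{eq:cons}
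\sum_{x:\,\eta_\infty(x)=1}(1-q)^{\deg_\infty(x)}=\sum_{x:\,\eta_\infty(x)=0}(1-q)^{\deg_\infty(x)}+o(N).
\end{equation}
For every $\varepsilon>0$, the majority has a component of linear size w.h.p.\ on
$\{\varepsilon\le\rho_\infty/(1-\rho_\infty)\le(1-q)^2-\varepsilon\}$.
\end{proposition}

Finally, we need to know how likely the events in these statements are. The law of $\rho_\infty$ is a by-product of our method.

\begin{proposition}\label{prop:law}
Let $B$ be a standard Brownian motion started at $z$ and stopped on leaving $(0,1)$. Then $Z_\infty/N$ converges in distribution to $B_{\lambda p}$, and
\[
\IP(G_\infty\text{ is connected})\to\IP(B_{\lambda p}\in\{0,1\}).
\]
\end{proposition}

For $p=1$ and $z=1/2$ this is the behaviour predicted in \cite[Conjectures 4.1 and 4.2]{EHS}. It implies
\begin{equation}\label{eq:gap}
\lim_{u\to0}\limsup_{N\to\infty}\IP(G_\infty\text{ is disconnected},\ \rho_\infty<u)=0,
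\end{equation}
so Theorem~\ref{thm:size} covers essentially the whole event of segregation. On the complete graph, both cases of Theorem~\ref{thm:break} have positive limiting probability. If $p=0$, then $\rho_\infty\to\min(z,1-z)$, and the theorem describes a transition in the initial opinion frequency.

\section{Discussion}\label{sec:discussion}

\subsection*{Why the breaking point is at $\sqrt q$}
Here is a heuristic that ignores logarithms. Let the minority have fraction $\rho$. A vertex of degree $k$ that joins it usually flips back. With probability about $(1+\lambda)^{-k}$ it first loses all its edges to the majority and is trapped. Trapping therefore becomes important when degrees have fallen to about $1/q$.

Edges are deleted at rate about $\rho$, so this last stage takes time about $1/\rho$. Two trapped neighbours keep their edge only if they were trapped within a bounded time of each other. A trapped vertex has about $1/q$ neighbours at the start of the stage. A fraction $\rho$ of them are eventually trapped, and a fraction $\rho$ of those at the right time. Its final degree is thus about $\rho^2/q$. A randomly placed minority would hold together down to $\rho\approx q$.

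\subsection*{Comparison with earlier work}
Gil and Zanette \cite{GZ} distinguish three outcomes: one community, two large communities, and one large community accompanied by many small ones. For small fixed $q$ on the complete graph, all three have positive limiting probability by our results. They expected the regime of two well connected communities to disappear as $N\to\infty$. Theorems~\ref{thm:size} and~\ref{thm:break} show that the two communities persist but become sparse.

The comparison with an Erd\H{o}s--R\'enyi graph originates in the dynamical deletion graph of \cite{EHS}. That graph ignores opinions and gives a lower bound. Our comparison is two-sided and runs on a clock set by the opinion frequencies. The idea of freezing the graph for a short time, and of using its spectral gap to mix the opinions, is due to Basu and Sly \cite{BS}, whose graphs stay dense. It rests on the duality of Holley and Liggett \cite{HL}. Removing vertices one at a time to obtain an expanding core is a standard device, see Alon and Kahale \cite{AK}. The pivotal edge argument for Theorem~\ref{thm:unique} is that of Alon, Benjamini and Stacey \cite{ABS}.

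\subsection*{Open questions}
Theorem~\ref{thm:break} concerns small $q$ and says nothing about the value $4/5$ observed at $q=0.3$. The lower bound $q^{9/10}$ in part~(ii) comes from our method, which needs a typical vertex to have many minority neighbours. Moreover, part~(ii) shows that any minority component contains at most a fraction $\varepsilon$ of the minority. It does not show that this component has size $o(N)$. We expect the following.

\begin{conjecture}
For every $q\in(0,1)$ there is $u>0$ such that all components of the minority have size $o(N)$, w.h.p.\ on $\{\rho_\infty\le u\}$.
\end{conjecture}

We also do not know whether $G_\infty$ has a local limit that depends only on $q$ and $\rho_\infty$.

\section{Construction}\label{sec:construction}

\paragraph*{Graphical construction}
Every ordered pair $(y,x)$ carries a Poisson process of \emph{arrows} of rate $\lambda$. At an arrow, $x$ copies $y$ if the edge $xy$ is present. Every unordered pair carries two Poisson clocks of rate $1$. The first runs only while the pair is discordant and the second only while it is not. The rings of both are called \emph{marks}. At a mark, the edge is deleted if it is present and discordant. All these processes are independent.

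Let $\cF_t$ be generated by the initial state and by the arrows and marks up to time $t$. Given $\cF_t$, the future marks form independent Poisson processes of rate $1$, independent of the arrows.

\paragraph*{Coupling with Erd\H{o}s--R\'enyi graphs}
Put $H_0=\log(1/p_N)$. For $e\in G_0$, let $\xi_e-H_0$ be the reading of the first clock of $e$ at its first ring. For $e\notin G_0$, sample $\xi_e$ independently as an $\mathrm{Exp}(1)$ variable conditioned to be at most $H_0$. Then the $\xi_e$ are i.i.d.\ $\mathrm{Exp}(1)$, and
\[
e\in G_t\iff\xi_e>\Lambda_e(t):=H_0+\int_0^t\1\{e\text{ is discordant at time }s\}\,ds.
\]
Given $\cF_t$, the \emph{residual lifetimes} $\xi_e-\Lambda_e(t)$ of the present edges are i.i.d.\ $\mathrm{Exp}(1)$. The graph
\[
R(d)=\{e:\xi_e>\log(N/d)\}
\]
has the law of $G(N,\min(d/N,1))$. We compare $\Lambda_e$ with
\[
H(t)=H_0+\int_0^th_s\,ds,\qquad h_s=2\rho_s(1-\rho_s)\ge\rho_s,
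\]
and so $G_t$ with $R(d(t))$, where $d(t)=Ne^{-H(t)}$.

Let $C_0$ be a large absolute constant. Fix
\begin{equation}\label{eq:L}
u\in(0,\tfrac14],\qquad L\ge C_0\log^5\frac{2+\lambda}{u}.
\end{equation}
For $j\ge0$ put $d_j=2^jL/\min(\lambda,u)$ and $T_j=\inf\{t\ge0:d(t)\le d_j\}$. If $d_j<Np_N$, we call the time interval $[T_{j+1},T_j]$ \emph{scale $j$}. The scales are traversed in decreasing order. Set
\[
u_j=\begin{cases}u,&d_j\le\sqrt N,\\ 1/\log N,&d_j>\sqrt N,\end{cases}
\qquad\kappa_j=d_j\min(\lambda,u_j),\qquad\beta_j=\exp(-\kappa_j^{1/5}).
\]
Scales with $d_j>\sqrt N$ are called \emph{early}. Let $\chi$ be the first time $t$ that lies in some scale $j$ and satisfies $\rho_t<u_j$, with $\chi=\infty$ if there is none.

A pair $e$ becomes \emph{spoiled} at a time $t$ of scale $j$ if it is present just before $t$ and
\[
\big|(\Lambda_e-H)(t)-(\Lambda_e-H)(T_{j+1})\big|\ge\kappa_j^{-1/5}.
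\]
Let $\cS_t$ be the set of pairs spoiled by time $t$. It is $\cF_t$-measurable. For large $N$ we have $\sum_j\kappa_j^{-1/5}\le1/2$. So $|\Lambda_e-H|\le1/2$ as long as $e$ is present and unspoiled. It follows that, for $t\le T_0$ and $r\ge0$,
\begin{equation}\label{eq:sandwich}
R\big(e^{-r}d(t)/2\big)\setminus\cS_t\ \subset\ G_{t+r}\ \subset\ R(2d(t))\cup\cS_t.
\end{equation}

\begin{proposition}[Averaging]\label{prop:avg}
W.h.p., for every scale $j$ with $T_{j+1}<\chi$, at most $\beta_jd_jN$ pairs are spoiled by time $T_j\wedge\chi$. In particular, no pair is spoiled in the early scales up to time $\chi$.
\end{proposition}

\section{Proofs}\label{sec:proofs}

We start with standard facts on random graphs. For $S,S'\subset V$, let $e(S,S')$ be the number of adjacent ordered pairs in $S\times S'$, and put $\varphi(S)=|S|\log(eN/|S|)$.

\begin{lemma}\label{lem:ER}
There are absolute constants $c,C>0$ such that for every fixed $d'\ge C$, w.h.p.\ the graphs $R(d)$ with $d\in\{2^jd':j\ge0\}$ all have the following properties.
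\begin{enumerate}
\item[(R1)] The vertices of degree above $2d$ have total degree at most $e^{-cd}N$. If $d\le N$, at most $e^{-cd}N$ vertices have degree below $d/2$.
\item[(R2)] For every integer $a\ge8$, every set $S$ with $|S|\le(a/10d)^2N$ spans at most $a|S|$ edges.
\item[(R3)] If $d\le N$, then $e(S,S')\ge\frac12d|S||S'|/N-C\varphi(S)-C\varphi(S')$ for all $S,S'$.
\item[(R4)] $e(S,S')\le\frac32d|S||S'|/N+C(|S|+|S'|)\log d$ for all $S,S'$.
\end{enumerate}
Moreover, for fixed $d,\delta>0$ there is $\gamma>0$ such that w.h.p.\ every set $S$ with $|S|\le\gamma N$ spans at most $(1+\delta)|S|$ edges of $R(d)$.
\end{lemma}

\begin{proof}
The claims are trivial for $d>N$, so only $O(\log N)$ values matter. Both quantities in (R1) have mean at most $e^{-2cd}N$ by Chernoff's bound. Markov's inequality handles all large $d$ together, and Chebyshev's inequality handles each fixed $d$.

The probability that some set of size $s$ spans at least $as$ edges is at most
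\[
\Big[\frac{eN}{s}\Big(\frac{eds}{2aN}\Big)^a\Big]^s.
\]
In the range of (R2) this is at most $(s/2N)^{3s}$. Summing over $s$, $a\le N$ and $d$ gives (R2). The same estimate with $a=1+\delta$ gives the last claim.

By Bernstein's inequality, $e(S,S')$ deviates from its mean by more than half the mean plus $t$ with probability at most $2e^{-ct}$. There are at most $e^{\varphi(S)+\varphi(S')}$ pairs of sets of given sizes. This proves (R3), and (R4) with error $C\varphi(S)+C\varphi(S')$. That error is $O(|S\cup S'|\log d)$ if $|S\cup S'|>(8/10d)^2N$. For smaller sets, (R4) follows from (R2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cons}, first two claims]
Consider a discordant edge with $i\in\{0,1,2\}$ endpoints in $S$. Flips along it change the sign of $M^S$ at rate $i\lambda$. Its deletion multiplies $M^S$ by $1+2i\lambda$, because $(1+q)/(1-q)=1+4\lambda$. The two contributions to the drift are $-2i\lambda M^S$ and $2i\lambda M^S$, and they cancel.

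In particular, $M^x_t=\sigma_t(x)\theta^{\deg_t(x)}$ is a martingale bounded by $1$. A transition changes at most two of the $M^x$. Hence $\sum_x(M^x_\infty-M^x_0)$ has second moment at most $2N$. Since $Np_N\to\infty$, we have $\sum_x|M_0^x|=o(N)$ w.h.p., and \eqref{eq:cons} follows.
\end{proof}

\subsection{Proof of the averaging principle}

In this subsection we fix a scale and drop the index $j$ from $d_j,u_j,\kappa_j,\beta_j$. Put
\[
\mu=\min(\lambda,u),\qquad m=\kappa^{1/4},\qquad w=\frac m{\lambda d},\qquad K=ud\kappa^{-1/2},\qquad\Gamma=\frac{\kappa(2+\lambda)}u.
\]
Then $w\le\kappa^{-3/4}$ and $\kappa^{1/2}\le K\le d\kappa^{-1/2}$. For any absolute constant $c>0$, condition \eqref{eq:L} gives
\[
\Gamma^{10}\le\beta^{-1/100}\qquad\text{and}\qquad e^{-cm}\le\beta^4
\]
once $C_0$ and $N$ are large. We use these bounds without comment. Constants in $O(\cdot)$ are absolute.

We call $U\subset V$ a \emph{core} of $G_s$ if three conditions hold:
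\begin{itemize}
\item $|U|\ge(1-\beta)N$;
\item every vertex of $U$ has degree at most $9d$ and at most $K$ neighbours outside $U$;
\item the combinatorial Laplacian of the induced graph $G_s[U]$ has spectral gap at least $d/7200$.
\end{itemize}
Shortly after time $s$, most pairs in a core are discordant with probability close to $h_s$.

\begin{lemma}[One window]\label{lem:window}
Let $s$ be a stopping time with $\rho_s\ge u$, and let $U$ be an $\cF_s$-measurable core of $G_s$. There is an $\cF_s$-measurable set of at most $\beta^3N$ vertices, called \emph{unmixed}, with the following property. For any two other vertices $x,y\in U$ there are $\cF_{s+2w}$-measurable variables $X^\pm$ with $|X^-|\le X^+\le2w$ such that
\[
X^-\le\Lambda_{xy}(s+2w)-\Lambda_{xy}(s+w)\le X^+,\qquad
\IE[X^\pm\mid\cF_s]=\big(1+O(\kappa^{-1/4})\big)wh_s.
\]
For every $n$, except with conditional probability $2(18m)^n/n!$, the $X^\pm$ agree with functions of the arrows and marks at vertices within distance $n$ of $\{x,y\}$ in $G_s[U]$.
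\end{lemma}

\begin{proof}
Condition on $\cF_s$, and say that opinion $1$ is in the minority. Let $P_r$ be the semigroup of the walk that crosses each edge of $G_s[U]$ at rate $\lambda$, and put $f_r=P_r\eta_s$. The mean of $\eta_s$ over $U$ is $\bar\rho=\rho_s+O(\beta)$. For $r\ge w$, the spectral gap gives
\[
\sum_{x\in U}(f_r(x)-\bar\rho)^2\le e^{-m/3600}N.
\]
Call $x$ unmixed if $w^{-1}\int_w^{2w}|f_r(x)-\bar\rho|\,dr>u\kappa^{-1/4}$. By Chebyshev's inequality there are at most $\beta^3N$ such vertices.

Let $\zeta$ be the voter model on the fixed graph $G_s[U]$, started from $\eta_s$ at time $s$ and driven by the same arrows as $\eta$. Call an edge of $G_s[U]$ \emph{marked} if it has a mark in $(s,s+2w]$. Call a vertex \emph{heavy} if it has more than $40m/\mu$ marked edges. The mean number is at most $18dw\le18m/\mu$, so a vertex is heavy with probability at most $e^{-m}$.

Fix $x\in U$ and $t=s+r$ with $r\in[w,2w]$. A \emph{lineage} is a path that runs backwards in time from $(x,t)$ to time $s$. At an arrow along an unmarked edge of $G_s[U]$ it moves to the source of the arrow. At an arrow along a marked edge it may move or stay. It \emph{fails}, and is stopped, if it visits a heavy vertex or meets an arrow along an edge of $G_s$ from outside $U$.

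The \emph{main} lineage is the one that always moves. If failure is ignored, it is the dual random walk of $\zeta$. This walk is independent of the marks, and its number of jumps is dominated by a Poisson variable of mean $18m$. Call $(x,t)$ \emph{safe} if no lineage fails and all lineages end at the same opinion. The true ancestry of $\eta_t(x)$ follows one of the lineages. Hence $\eta_t(x)=\zeta_t(x)$ if $(x,t)$ is safe.

Given the marks, a lineage branches at rate $\lambda$ times the number of marked edges at its position. The integral $I$ of this rate along a lineage is at most $80\lambda wm/\mu=80\kappa^{-1/2}$. By the many-to-one formula, the expected number of lineages in a given set of paths is $\IE[e^I;\text{ the main lineage is in the set}]$. If $(x,t)$ is not safe, one of the following three events occurs.
\begin{itemize}
\item Some lineage fails. This has probability at most $2\big((1+18m)e^{-m}+2\lambda Kw\big)=O(u\kappa^{-1/4})$.
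\item A lineage other than the main one ends at opinion $1$. This has probability at most $(e^{80\kappa^{-1/2}}-1)f_r(x)$.
\item The main lineage uses a marked edge and ends at opinion $1$. Each edge is marked with probability at most $2w$. Treating paths with more than $40m$ jumps separately, we get the bound $2w(40mf_r(x)+e^{-m})$.
\end{itemize}
So $(x,t)$ is unsafe with probability $O\big(\kappa^{-1/4}(u+f_r(x))\big)$.

The dual walks from $(x,t)$ and $(y,t)$ are independent until they meet, and they meet at rate at most $2\lambda$. They can therefore be coupled to independent walks with error at most $4\lambda w\le4u\kappa^{-3/4}$. This gives
\[
\IP(\zeta_t(x)\ne\zeta_t(y))=h_s+O\big(|f_r(x)-\rho_s|+|f_r(y)-\rho_s|+u\kappa^{-3/4}\big).
\]
Since $u\le\rho_s\le h_s$, the variables
\[
X^\pm=\int_{s+w}^{s+2w}\Big(\1\{\zeta_t(x)\ne\zeta_t(y)\}\pm\1\{(x,t)\text{ or }(y,t)\text{ is unsafe}\}\Big)dt
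\]
satisfy the stated bounds. For the last claim, note that the expected number of time-ordered chains of $n$ arrows in $G_s[U]$ that end at $x$ and lie in $(s,s+2w]$ is at most $(18m)^n/n!$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:avg}]
In scale $j$, let $s_i=T_{j+1}+iw$ and $G^0=G_{s_0}$. \emph{Window $i$} is the interval $[s_i,s_i+2w]$, and we consider the windows with $s_i<T_j\wedge\chi$. There are at most $\Gamma^3$ of them, because $h_t\ge u$ before $\chi$ and $H$ increases by at most $\log2$ in the scale.

\emph{Step 1: candidate cores.} Start with $B_{-1}=\emptyset$. To obtain $B_i$ from $B_{i-1}$, add vertices one at a time for as long as some vertex $x$ outside the current set satisfies one of the following:
\begin{enumerate}
\item[(a)] $\deg_{s_i}(x)\notin[d/8,9d]$;
\item[(b)] more than $K$ of its $G^0$-edges are in $\cS_{s_i}$ or lead into the current set.
\end{enumerate}
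The set $U_i=V\setminus B_i$ is $\cF_{s_i}$-measurable. Window $i$ is \emph{good} if $U_i$ is a core of $G_{s_i}$ and $|G^0|\le5dN$. An edge of $G_{s_i}$ is \emph{supervised} in a good window if both endpoints are in $U_i$ and neither is unmixed. Lemma~\ref{lem:window} then provides variables $X_i^\pm(e)$.

\emph{Step 2: two probabilistic estimates.} In a good window, $Z$ is a martingale with jumps $\pm1$ and predictable quadratic variation at most $20mN\le20N^{5/4}$. By Bernstein's inequality, w.h.p.\ it moves by at most $N^{0.7}$ in every good window of every scale. Thus
\begin{equation}\label{eq:hconst}
h_t=\big(1+O(\kappa^{-1/4})\big)h_{s_i}\quad\text{throughout each good window }i.
\end{equation}

Next fix $e\in G^0$, a sign and a parity. Let $i$ run through the windows of that parity in which $e$ is supervised. The exponentials of the partial sums of
\[
\pm\sqrt\kappa\,\big(X_i^\pm(e)-\IE[X_i^\pm(e)\mid\cF_{s_i}]\big)-4\kappa w^2h_{s_i}
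\]
form a supermartingale. Indeed, windows of equal parity do not overlap, $\sqrt\kappa|X^\pm|\le1$, and $\IE[(X^\pm)^2\mid\cF_{s_i}]\le4w^2h_{s_i}$. Stop this supermartingale when it reaches $e^m$. Call $e$ \emph{deviant} if this happens for one of the four choices.

If there is a good window, then the sum of all these supermartingales starts at no more than $20dN$. By Markov's inequality, it ends above $e^{m/2}dN$ with probability at most $20e^{-m/2}$. The sum of these probabilities over the scales $j\ge J$ is arbitrarily small when $J$ and $N$ are large.

For each fixed $j<J$ the probability tends to $0$. In such a scale, $d$, $m$, the number of windows and the stopped supermartingales are bounded independently of $N$. By the last claim of Lemma~\ref{lem:window}, the increments for two edges have conditional covariance tending to $0$ with their distance in the core. Cores have bounded degree. So each increment of the sum has conditional variance $o(N^2)$, and w.h.p.\ the sum stays below $20dN+o(N)$.

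We conclude that w.h.p.\ every scale has at most $e^{-m/2}dN$ deviant edges. The rest of the proof is deterministic. We assume this bound, \eqref{eq:hconst} and (R1)--(R4), and argue by induction over the scales.

\emph{Step 3: which pairs can be spoiled.} Let $\cX$ consist of the pairs spoiled in earlier scales, the deviant edges, and the edges at unmixed vertices in good windows. The first class has at most $2\beta^{2^{1/5}}dN$ members, and it is empty if the preceding scale was early. Hence
\[
|\cX|\le\big(2\beta^{2^{1/5}}+e^{-m/2}+9\Gamma^3\beta^3\big)dN\le\beta^{1.1}dN.
\]
By \eqref{eq:sandwich} we have $G^0\setminus\cX\subset R(4d)$, and so $|G^0|\le5dN$ by (R1).

Suppose that windows $0,\dots,i-1$ are good. An edge of $G^0\setminus\cX$ that avoids $B_{i-1}$ is supervised in each of them for as long as it is present. By \eqref{eq:hconst}, the sum of $wh_{s_k}$ over these windows is at most $1$. The edge is not deviant, so each of its four sums of $\pm(X_k^\pm-\IE[X_k^\pm\mid\cF_{s_k}])$ stays below
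\[
(m+4\kappa w)/\sqrt\kappa\le5\kappa^{-1/4}.
\]
The first interval $[s_0,s_1]$ and a last incomplete interval contribute at most $2w$. By Lemma~\ref{lem:window} and \eqref{eq:hconst}, $\Lambda_e-H$ therefore changes by $O(\kappa^{-1/4})<\kappa^{-1/5}$. We have shown:
\begin{equation}\label{eq:spoiled}
\text{every pair spoiled by time }s_{i+1}\wedge T_j\text{ is in }\cX\text{ or is an edge of }R(4d)\text{ meeting }B_{i-1}.
\end{equation}

\emph{Step 4: $B_i$ is small.} Call a vertex a \emph{seed} if it has degree above $8d$ in $R(4d)$, has degree below $d/4$ in $R(d/2)$, or lies in at least $K/2$ pairs of $\cX$. The number $n$ of seeds is at most $\beta^{1.05}N$.

Any other vertex $x\in B_i$ has at least $K/2$ edges of $R(4d)$ to vertices added before it. If $x$ was added by rule (b), this follows from \eqref{eq:spoiled}. If it was added by rule (a), its degree was at most $8d+K/2$ and hence below $d/8$. At least $d/8$ of its $R(d/2)$-edges were then absent. These are spoiled by \eqref{eq:sandwich}, and \eqref{eq:spoiled} applies again.

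If $n=0$, it follows that $B_i$ is empty. If $n\ge1$ and $|B_i|>2n$, then the first $2n+1$ vertices added span at least $(n+1)K/2$ edges of $R(4d)$. This contradicts (R2) with $a=\lfloor K/4\rfloor$. So $|B_i|\le2\beta^{1.05}N$. By (R1), the number of pairs in \eqref{eq:spoiled} is at most
\begin{equation}\label{eq:count}
|\cX|+8d|B_i|+e^{-cd}N\le\beta dN.
\end{equation}

\emph{Step 5: window $i$ is good.} Only the spectral gap remains to be checked. Let $S\subset U_i$ with $|S|\le|U_i|/2$. We claim that at least $d|S|/20$ edges of $G_{s_i}$ join $S$ to $U_i\setminus S$.

If $|S|\le N/5000^2$, then $S$ spans at most $(d/100+K/2)|S|$ edges of $G_{s_i}$, by (R2) and rule (b). Each of its vertices has at least $d/8-K$ neighbours in $U_i$, and the claim follows. For larger $S$, apply (R3) to $R(d/2)$ and subtract the at most $\beta dN$ spoiled pairs.

By Cheeger's inequality \cite{Mohar}, a graph with edge isoperimetric constant $\iota$ and maximal degree $\Delta$ has spectral gap at least $\iota^2/2\Delta$. Here this is $(d/20)^2/18d=d/7200$.

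By induction all windows are good, and \eqref{eq:count} completes the scale.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:law}]
We can write $Z_t=Y_{v(t)}$, where $Y$ is a simple random walk and $v(t)$ counts the flips. By the law of large numbers, w.h.p.
\[
v(t)=\lambda pN^2-2\lambda|G_t|+o(N^2)\quad\text{uniformly in }t.
\]
This settles the case $p=0$, so let $p>0$. Let $n^*$ be the first $n$ with $\min(Y_n,N-Y_n)<N/\log N$. By Donsker's theorem, $n^*/N^2$ converges jointly with the rescaled walk to the exit time of $B$, whose law has no atoms. Fix $\delta>0$.

If $n^*>(\lambda p+\delta)N^2$, then $\chi$ does not occur in an early scale. Proposition~\ref{prop:avg} gives $|G_\infty|=o(N^2)$. So $Z_\infty$ is the position of $Y$ after $\lambda pN^2+o(N^2)$ steps.

If $n^*<(\lambda p-\delta)N^2$, then $\chi$ occurs in an early scale and $|G_\chi|\ge\delta N^2/3\lambda$. By \eqref{eq:sandwich}, $d(\chi)$ is of order $N$, and $G_{\chi+1}\supset R(cN)$ for some $c=c(\delta,\lambda)>0$. W.h.p.\ every cut $(S,S^c)$ of $R(cN)$ has at least $c'N\min(|S|,|S^c|)$ edges. So during $[\chi,\chi+1]$ the walk $Z$ jumps at rate at least $2\lambda c'N\min(Z,N-Z)$.

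Let $y=N\rho_\chi\le N/\log N$. Before absorption, the walk visits the two points at distance $k$ from the boundary $O(\min(y,k))$ times on average. The expected time spent before absorption while the rate bound holds is therefore at most a constant times
\[
\sum_{k\le N/2}\frac{\min(y,k)}{Nk}=o(1).
\]
Hence w.h.p.\ consensus is reached before time $\chi+1$, while the graph is connected. Now let $\delta\to0$. A connected final graph forces $Z_\infty\in\{0,N\}$, so both claims follow.
\end{proof}

\subsection{Proofs for the size of the final graph and uniqueness}

From now on $u$ and $L$ satisfy \eqref{eq:L}, and we write
\[
d=d_0=L/\min(\lambda,u),\qquad\beta=\exp(-L^{1/5}),\qquad T=T_0,\qquad\cS=\cS_T.
\]
Unless stated otherwise, assertions hold w.h.p.\ on $\{\rho_\infty\ge2u\}$.

\begin{lemma}[The sparse stage]\label{lem:sparse}
We have $T<\chi$ and $\sup_{t\ge T}|\rho_t-\rho_\infty|=o(1)$. Moreover,
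\[
R(d/2)\setminus\cS\subset G_T\subset R(2d)\cup\cS,\qquad|\cS|\le\beta dN,\qquad|G_T|\le3dN,
\]
and at most $3\beta N$ vertices have degree above $5d$ in $G_T$.
\end{lemma}

\begin{proof}
The process $Z$ is a martingale. If $\chi$ occurs in an early scale, then $\rho_\infty\ge2u$ has conditional probability at most $1/(2u\log N)$. From the start of the other scales there are w.h.p.\ $O(N^{3/2})$ edges. The remaining quadratic variation of $Z$ then has mean $O(N^{3/2})$, so $\rho_t$ changes by $o(1)$. This proves the first two claims. The others follow from Proposition~\ref{prop:avg}, \eqref{eq:sandwich} and (R1).
\end{proof}

We condition on $\cF_T$ and assume $|G_T|\le3dN$. The expected number of later transitions is then $O(N)$. Consider a martingale of finite variation that jumps only at these transitions, by amounts bounded independently of $N$. By Doob's inequality, w.h.p.\ it moves by $o(N)$, uniformly in time. We use two consequences repeatedly:
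\begin{itemize}
\item a count of transitions, with bounded weights, equals its compensator up to $o(N)$;
\item a supermartingale with such jumps never rises more than $o(N)$ above its initial value, and symmetrically for submartingales.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
We may replace $u$ by $2u$ in the statement. The upper bound is $|G_\infty|\le3dN$. For the lower bound put
\[
\psi_t(x)=(1+\lambda)^{-\deg_t(x)}.
\]
By \eqref{eq:rates}, $\eta_t(x)\psi_t(x)$ has zero drift while $\eta_t(x)=1$. If two neighbours both hold opinion $1$, no transition changes both of these quantities, and their edge cannot be deleted. So for $U\subset V$ the only drift of
\begin{equation}\label{eq:Psi}
\Psi_t(U)=\sum_{xy\in G_t[U]}\eta_t(x)\eta_t(y)\psi_t(x)\psi_t(y)
\end{equation}
comes from flips to opinion $1$, and it is nonnegative.

Say that opinion $1$ is the majority at time $T$, and let $U=\{x:\deg_T(x)\le5d\}$. By (R3), its holders in $U$ span at least $dN/100$ edges of $G_T$. Hence
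\[
|G_\infty|\ge\Psi_\infty(U)\ge\Psi_T(U)-o(N)\ge e^{-10\lambda d}dN/100-o(N).
\]
For $q\le1/2$ we can take $L=C_0\log^5(3/u)$. Then $L\le\lambda d\le L/u$, which gives the stated dependence on $q$.

For the isolated vertices, take $L$ large. By (R3) there are at least $3N$ discordant edges at time $T$. At most $N$ of them are within distance $1$ of a vertex of degree above $5d$, and at most $N$ meet no other discordant edge. Each remaining one extends to a path $x,y,z$ of alternating opinions.

Consider the arrows and marks during $[T,T+1]$ on edges that meet $x$, $z$ or a neighbour of $x$. With probability bounded below, they are exactly the following, in this order: marks on the discordant edges at $x$ other than $xy$; an arrow from $y$ to $x$; an arrow from $z$ to $y$; marks on all remaining edges at $x$. This isolates $x$. These events have a dependency graph of bounded degree, so linearly many of them occur by Chebyshev's inequality.
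\end{proof}

The conservation law implies that most vertices stop flipping within a bounded time after $T$.

\begin{lemma}[Settling]\label{lem:settle}
Fix $\tau,k>0$. At most $20\theta^{-k}\lambda dN/\tau$ vertices of final degree at most $k$ flip after time $T+\tau$.
\end{lemma}

\begin{proof}
We have $\int_T^\infty D_t\,dt\le3dN+o(N)$. So the first time $t_1\ge T$ with $D_{t_1}\le4dN/\tau$ is at most $T+\tau$.

Split $V$ into two parts according to $\eta_{t_1}$. Let $b_t$ be the number of vertices with $\eta_t(x)\ne\eta_{t_1}(x)$. Flips along edges inside a part change $b_t$ by $\pm1$ at equal rates. The number of flips along the $D_{t_1}$ edges between the parts is $2\lambda$ times the number of their deletions, up to $o(N)$. Hence $b_\infty\le8\lambda dN/\tau+o(N)$.

The martingale $\sigma_{t_1}(x)M^x_t$ is negative at the first flip of $x$ after $t_1$. Summing its increments from that flip onwards over all $x$, we obtain
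\[
\sum_{x\text{ flips after }t_1}\sigma_{t_1}(x)\sigma_\infty(x)\theta^{\deg_\infty(x)}\le o(N).
\]
There are $b_\infty$ negative terms, and each is at least $-1$. So there are at most $\theta^{-k}b_\infty+o(N)$ positive terms with $\deg_\infty(x)\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By \eqref{eq:gap} it suffices to work on $\{\rho_\infty\ge2u\}$. Let $\mathcal R$ be the list of all flips after $T$, each with its time and its edge. Together with $\cF_T$, it determines the opinions at all times. Let $t_e\in(T,\infty]$ be the deletion time of $e\in G_T$, and let $v_e$ be the number of flips along $e$ after $T$. The density of a path of the process is
\[
\prod_{e\in G_T}\lambda^{v_e}\exp\big(-(1+2\lambda)(\Lambda_e(t_e)-\Lambda_e(T))\big).
\]
Given $\mathcal R$, the constraints on $t_e$ are that it follows the last flip along $e$, and that $e$ is discordant at $t_e$ if $t_e<\infty$. Thus the $t_e$ are conditionally independent. Let $a_e$ be the discordant time of $e$ after the last flip along it, or after $T$ if there is none. The conditional probability that $e\in G_\infty$ is
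\[
p_e=\frac{e^{-(1+2\lambda)a_e}}{e^{-(1+2\lambda)a_e}+\int_0^{a_e}e^{-(1+2\lambda)r}\,dr}\ge e^{-(1+2\lambda)a_e}.
\]

We now follow \cite{ABS}. Call a component \emph{large} if it has at least $\varepsilon N$ vertices. Call $e\in G_T\setminus G_\infty$ a \emph{bridge} if it joins two large components. Let $F$ be the sum of $|A|/(\varepsilon N)-1$ over the large components $A$. This function of the graph is increasing, takes values in $[0,1/\varepsilon]$, and grows by $1$ when a bridge is added. Given $\mathcal R$, we therefore have
\begin{equation}\label{eq:bridges}
\sum_ep_e\IP(e\text{ is a bridge})\le\sum_e\operatorname{Cov}\big(F,\1\{e\in G_\infty\}\big)=\operatorname{Cov}(F,|G_\infty|)\le\frac{\sqrt{3dN}}{\varepsilon}.
\end{equation}

Choose $L$ so large that $3\beta\le\varepsilon/4$ and that, by (R3), any two disjoint sets of size $\varepsilon N/2$ are joined by at least $N$ edges of $G_T$. By Lemma~\ref{lem:settle} with $k=5d$, there is $\tau$ such that at most $\varepsilon N/2$ vertices flip after $T+\tau$.

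Suppose that two large components hold the same opinion. Each contains $\varepsilon N/2$ vertices that do not flip after $T+\tau$. The edges of $G_T$ between these vertices give at least $N$ bridges with $a_e\le\tau$. So the sum of $p_e$ over all bridges is at least $e^{-(1+2\lambda)\tau}N$. By \eqref{eq:bridges} and Markov's inequality, this has probability $O(N^{-1/2})$.
\end{proof}

\begin{lemma}[Small components]\label{lem:small}
For every $\delta\in(0,1)$ there is $\gamma>0$ such that any union $S$ of components of $G_\infty$ of size at most $\gamma N$ spans at most $(1+\delta)|S|+\delta N$ edges. If at most $\delta N$ holders of an opinion have final degree below $8$, then all but $3\delta N$ of its holders lie in one component.
\end{lemma}

\begin{proof}
Choose $L$ so large that $\beta d\le\delta$. The first claim follows from $G_\infty\subset R(2d)\cup\cS$ and the last part of Lemma~\ref{lem:ER}. For the second, let $n$ be the number of holders in components of size at most $\gamma N$. Then $4(n-\delta N)\le2n+\delta N$, so $n\le3\delta N$. The other holders lie in one component by Theorem~\ref{thm:unique}.
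\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cons}, last claim]
Let $\bar d$ be the mean final degree of the majority. By \eqref{eq:cons} and Jensen's inequality, $(1-\rho_\infty)\theta^{\bar d}\le\rho_\infty+o(1)$. On the event in question, $\bar d$ therefore exceeds $2$ by a positive constant. By Lemma~\ref{lem:small} with small $\delta$, the majority has a component of size above $\gamma N$.
\end{proof}

\subsection{Proof of the breaking point}

Fix $\varepsilon\in(0,1)$, and let $q$ be small in terms of $\varepsilon$. By a union bound over finitely many dyadic values of $u$, we may work on $\{2u\le\rho_\infty\le4u\}$. Then $u\le\rho_t\le5u$ for all $t\ge T$. In both parts of the theorem $u\ge\lambda$. We take
\[
L=C_0\log^5\frac{3}{\varepsilon u},\qquad\text{so that}\qquad d=L/\lambda,\qquad\beta\le(\varepsilon u/L)^{40}.
\]
Put $\delta=\varepsilon/100$. By \eqref{eq:cons} we have $\sum_x\theta^{\deg_\infty(x)}\le8uN+o(N)$. Since $\theta^{-\delta/\lambda}\le e^{2\delta}$, this gives
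\begin{equation}\label{eq:low}
|\{x:\deg_\infty(x)\le\delta/\lambda\}|\le9uN.
\end{equation}
Choose $u_0=u_0(\varepsilon)$ so small that $60Lu\le\delta$ whenever $u<u_0$. For such $u$, the claims about the majority follow from \eqref{eq:low} and Lemma~\ref{lem:small}.

\begin{proof}[Proof of Theorem~\ref{thm:break}(i)]
We may assume $u\ge\sqrt\lambda\log^{11}(1/\lambda)$. Let opinion $1$ be the minority if $u<u_0$, and either opinion otherwise. Let $W$ be the set of its final holders with final degree below $8$. By Lemma~\ref{lem:small}, and since $\varepsilon$ is arbitrary, it suffices to prove $|W|\le\varepsilon uN$. Suppose that this fails. We will find many vertices of $W$ whose histories are so similar that they must remain connected.

Let $t_x$ be the time of the last flip of $x$ after $T$, or $T$ if there is none. Put $\tau=100L/(\varepsilon u)$. By Lemma~\ref{lem:settle}, all but $\varepsilon uN/4$ vertices of $W$ have $t_x\le T+\tau$. We claim that all but $\varepsilon uN/4$ of these satisfy
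\begin{equation}\label{eq:past}
\int_T^{t_x}\eta_t(x)\,dt\le A:=\begin{cases}\tau,&u\ge u_0,\\ 3+2\log(10L/\delta),&u<u_0.\end{cases}
\end{equation}
Only the case $u<u_0$ needs proof. We discard three sets of vertices.

\emph{(a) Vertices that flip after $T$ at degree at most $\delta/\lambda$.} By \eqref{eq:low}, at most $9uN\delta/\lambda$ edge losses occur at such degrees. By \eqref{eq:rates}, there are at most $10\delta uN$ such flips.

\emph{(b) Vertices that often have many minority neighbours.} Let $Y_t$ be the set of $x$ with $\eta_t(x)=1$ and $n_t(x)>\delta/2\lambda$. By (R4),
\[
\frac{\delta}{2\lambda}|Y_t|\le15du|Y_t|+CuN\log d+2\beta dN.
\]
Since $15du\le\delta/4\lambda$ and $\lambda\le u^2$, we obtain for small $\lambda$
\[
\int_T^{T+\tau}|Y_t|\,dt\le\frac{4\lambda\tau}{\delta}\big(Cu\log d+2\beta d\big)N\le\delta uN.
\]
We discard the at most $\delta uN$ vertices that spend at least one unit of this time interval in $Y_t$.

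\emph{(c) Vertices that lose edges too slowly.} Let $b_t(x)$ be the time in $[T,t]$ during which at least half of the edges at $x$ are discordant. Put $r=\lceil\log(1/\delta u)\rceil$, and write $(k)_r=k(k-1)\cdots(k-r+1)$. By \eqref{eq:rates}, the process $(\deg_t(x))_r\,e^{rb_t(x)/2}$ is a supermartingale. Stop it when $b_t(x)=A-1$. If $\deg_T(x)\le5d$, it starts at no more than $(5d)^r$. If the degree still exceeds $\delta/\lambda$ when it is stopped, its value is at least
\[
(\delta/2\lambda)^re^{r(A-1)/2}=(5ed)^r.
\]
Including those with $\deg_T(x)>5d$, this happens for at most $(e^{-r}+3\beta)N+o(N)\le2\delta uN$ vertices, which we discard.

A remaining vertex with $t_x>T$ has degree above $\delta/\lambda$ up to time $t_x$. Whenever it holds opinion $1$ before $t_x$, either it lies in $Y_t$ or at least half of its edges are discordant. This proves \eqref{eq:past}.

At least $\varepsilon uN/2$ vertices of $W$ are left. By the pigeonhole principle, a set $S$ of at least $sN$ of them have $t_x$ in a common unit interval, where $s=\varepsilon u/(2\lceil\tau\rceil)$. Two vertices of $S$ disagree for a total time of at most $2A+1$ after $T$. Hence every edge of $G_T[S]$ whose residual lifetime at $T$ exceeds $2A+1$ belongs to $G_\infty$. Given $\cF_T$, edges have this property independently with probability $\pi=e^{-2A-1}$.

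We have
\begin{equation}\label{eq:super}
\frac{\pi ds}{\log(e/s)}\to\infty\quad\text{as }\lambda\to0,\text{ uniformly in }u.
\end{equation}
For $u\ge u_0$ this holds because $\pi$ and $s$ are bounded below. For $u<u_0$ it holds because $\pi ds\ge c(\varepsilon)u^2/(\lambda L^4)$ and $L=O(\log^5(1/\lambda))$.

By (R3) and $\beta\le s^2/100$, every set $S$ of size at least $sN$ spans at least $ds|S|/10$ edges of $G_T$. There are at most $(e/s)^{|S|}$ sets of a given such size. By Chernoff's bound and \eqref{eq:super}, w.h.p.\ each of them spans at least $\pi ds|S|/20\ge8|S|$ edges of residual lifetime above $2A+1$. This contradicts $S\subset W$.
\end{proof}

For part (ii) we may assume $\lambda^{9/10}/4\le u\le\sqrt\lambda$, and we let opinion $1$ be the minority. We write $a\lesssim b$ if $a\le b\log^C(1/\lambda)$ for an absolute constant $C$. A quantity is \emph{negligible} if it is $\lesssim\lambda^{10}N$. Note that $\log^5(1/\lambda)\le L\lesssim1$, $\beta\le\lambda^{20}$ and $ud\ge\lambda^{-1/10}$.

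Put $\Delta=4d$. Let $V^*$ be the set of vertices $y$ such that $y$ and all its $G_T$-neighbours have degree at most $\Delta$ in $G_T$ and lie in no pair of $\cS$. This set is $\cF_T$-measurable. By (R1), the vertices outside $V^*$ and the edges meeting them are negligible in number. By \eqref{eq:sandwich} and (R1), there is an absolute $c>0$ such that
\begin{equation}\label{eq:early}
\deg_{T+100}(x)\ge cd\quad\text{for all but }\lambda^{15}N\text{ vertices }x.
\end{equation}

We also record a consequence of (R4). Let $S\subset V$ and $n\ge6d|S|/N+2C\log d$, with $C$ as in (R4). Let $Y$ be the set of vertices of $V^*$ with more than $n$ neighbours in $S$ in the graph $G_T$. Then, counting edges of $G_T$,
\begin{equation}\label{eq:expand}
n|Y|\le e(Y,S)\le2C|S|\log d.
\end{equation}

The key step is to show that almost no vertex ever sees an unusual number of minority neighbours.

\begin{lemma}\label{lem:local}
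There is a deterministic $n^*\lesssim ud$ such that all but a negligible number of vertices $y$ satisfy $n_t(y)\le n^*$ for all $t\ge T+100$.
\end{lemma}

\begin{proof}
A \emph{sojourn} is a maximal time interval in $[T,\infty)$ during which a vertex holds opinion $1$. Put $\ell=20\log(1/\lambda)$. A holder of opinion $1$ is \emph{young} if its sojourn began less than $\ell$ ago, and \emph{old} otherwise. There are $\lesssim N$ flips after $T$, and they occur at rate $2\lambda D_t\lesssim uN$. So $\lesssim N$ sojourns begin in total, and $\lesssim uN$ begin in any interval of length $2\ell$.

We will choose deterministic numbers $40ud=\nu_0\le\nu_1\le\dots\le\nu_{100}\lesssim ud$. A flip of $y$ to opinion $1$ is \emph{$0$-tame} if $y$ copies a young neighbour and has at most $\nu_0$ young neighbours. For $j\ge1$ it is \emph{$j$-tame} if $y$ has at most $\nu_j$ neighbours of opinion $1$. In both cases, each vertex makes $j$-tame flips at rate at most $\lambda\nu_j$. We prove the following by induction.
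\begin{quote}
$(\mathrm I_j)$ There is a set $W_j$ with $|W_j|\lesssim(u\lambda^{j/10}+\lambda^{10})N$ such that, at all times $t\ge T+j$, every holder of opinion $1$ outside $W_j$ began its sojourn with a $j$-tame flip after $T$.
\end{quote}

\emph{The base case.} Let $W_0$ consist of the holders of opinion $1$ at time $T$ and the vertices that ever make a flip to $1$ which is not $0$-tame. We must show that there are $\lesssim uN$ such flips. Those along edges that meet $V\setminus V^*$ are negligible.

Let $Q_t$ be the set of young vertices. By \eqref{eq:expand}, vertices of $V^*$ with more than $\nu_0$ young neighbours copy a young neighbour at total rate $\lesssim\lambda|Q_t|$. Since $\int_T^\infty|Q_t|\,dt\lesssim N$, there are $\lesssim\lambda N$ such flips.

It remains to count flips that copy an old neighbour. \emph{Flag} a present edge as soon as its discordant time since $T$ reaches $\ell$, or both endpoints are in sojourns that began at most $\ell$ ago. We claim that an edge is flagged by the first time $t$ at which it is discordant with an old endpoint. If the other endpoint held opinion $0$ throughout $[t-\ell,t]$, the first condition is met. Otherwise both endpoints held opinion $1$ at some earlier time. At the first such time from $T$ on, the second condition is met, by minimality of $t$.

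The first condition flags at most $e^{-\ell}|G_T|+o(N)$ edges, which is negligible. An edge flagged by the second has both endpoints in some set $Q^{(i)}$ of vertices that begin a sojourn in $[T+i\ell,T+(i+2)\ell)$. By (R4), $Q^{(i)}$ spans $\lesssim ud|Q^{(i)}|$ edges of $R(2d)$. Summing over $i$, we find that $\lesssim udN$ edges are flagged. They carry $\lesssim\lambda udN\lesssim uN$ flips after being flagged. This proves $(\mathrm I_0)$.

\emph{The induction step.} Assume $(\mathrm I_j)$ with $j<100$. Put $a=\lambda\nu_j$. Then $a\lesssim u$, so $a\le1/4$. For $y\in V^*$, let $n'_t(y)$ count the neighbours of $y$ that are in a sojourn begun by a $j$-tame flip after $T$. Set
\[
J_t(y)=n'_t(y)+4a\deg_t(y),\qquad\text{so that }J_T(y)\le4a\Delta.
\]
If $\eta_t(y)=1$, the drift of $e^{J_t(y)}$ is at most
\[
e^{J_t(y)}k_t(y)\big(a(e-1)+e^{-4a}-1\big)\le0.
\]
If $\eta_t(y)=0$, the edges counted by $n'_t(y)$ are discordant, and the drift is at most
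\[
e^{J_t(y)}\big(a\Delta(e-1)-n'_t(y)(1-e^{-1})\big).
\]
This is nonpositive when $J_t(y)\ge7a\Delta$, because then $n'_t(y)\ge3a\Delta$.

Stop $e^{J_t(y)-8a\Delta}$ when it reaches $1$. While $J_t(y)<7a\Delta$, it increases only when a neighbour flips, and then by at most $e^{1-a\Delta}$. Each flip affects at most $\Delta$ vertices of $V^*$. Summing over $y$, we see that $\lesssim\Delta e^{-a\Delta}N$ vertices of $V^*$ ever have $n'_t(y)\ge8a\Delta$. This is negligible, as $a\Delta\ge\lambda^{-1/10}$.

Now choose $\nu_{j+1}\lesssim ud$ so large that $\nu_{j+1}/2\ge8a\Delta=32L\nu_j$ and that \eqref{eq:expand} applies to $S=W_j$ with $n=\nu_{j+1}/2$. Let $Y_{j+1}$ consist of $V\setminus V^*$, the vertices just counted, and the vertices with more than $\nu_{j+1}/2$ neighbours in $W_j$ in $G_T$. Then $|Y_{j+1}|\lesssim\lambda^{1/10}|W_j|+\lambda^{10}N$. By $(\mathrm I_j)$,
\begin{equation}\label{eq:nbound}
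n_t(y)\le\nu_{j+1}\quad\text{for all }y\notin Y_{j+1}\text{ and }t\ge T+j.
\end{equation}

Let $W_{j+1}$ consist of $Y_{j+1}$ and the vertices that hold opinion $1$ throughout $[T+j,T+j+1]$. While a holder of opinion $1$ has degree at least $cd$ and satisfies $n_t(y)\le\nu_{j+1}$, it flips at rate at least $cL/2$. By \eqref{eq:early} and \eqref{eq:nbound},
\[
|W_{j+1}\setminus Y_{j+1}|\le(e^{-cL/2}+\lambda^{15})N+o(N),
\]
which is negligible. From time $T+j+1$ on, every sojourn outside $W_{j+1}$ has begun after $T+j$. By \eqref{eq:nbound} it began with a $(j+1)$-tame flip. This proves $(\mathrm I_{j+1})$.

The lemma is \eqref{eq:nbound} for $j=99$, with $n^*=\nu_{100}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:break}(ii)]
Recall that $\psi_t(x)=(1+\lambda)^{-\deg_t(x)}$. We first bound the total mass of $\psi$. For $x\in V^*$, consider
\[
\psi_t(x)\Big(1-\eta_t(x)-\lambda\big(\Delta-\deg_t(x)\big)\eta_t(x)\Big).
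\]
By \eqref{eq:rates}, its drift is $-\lambda^2(\Delta-\deg_t(x))k_t(x)\psi_t(x)$ if $\eta_t(x)=0$, and $-\lambda^2k_t(x)\psi_t(x)$ if $\eta_t(x)=1$. So it is a supermartingale. Its sum over $V^*$ at time $T$ is at most $\sum_x\psi_T(x)$, which is negligible by \eqref{eq:early}. At most $4uN$ vertices end with opinion $1$, and $\lambda\Delta=4L$. Hence
\begin{equation}\label{eq:mass}
\sum_{x\in V^*}\psi_\infty(x)\lesssim uN.
\end{equation}

Let $\Phi_t$ be the sum of $\psi_t(x)\psi_t(y)$ over the discordant edges $xy$ of $G_t[V^*]$. Each of them is deleted at rate $1$, and $\psi_t$ increases in time. Therefore
\begin{equation}\label{eq:Phi}
\int_T^\infty\Phi_t\,dt\le\sum_{xy\in G_T[V^*]}\psi_\infty(x)\psi_\infty(y)+o(N)\lesssim du^2N.
\end{equation}
For the last step, put $g=\psi_\infty\1_{V^*}$. Apply (R4) to the sets $\{g>a\}$ and $\{g>b\}$ in $R(2d)$, and integrate over $a,b\in[0,1]$. This bounds the sum by $3d(\sum g)^2/N+2C\log d\sum g$, and \eqref{eq:mass} applies.

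For $t\ge T'=T+100$, let $V_t^*$ be the set of $y\in V^*$ with $n_s(y)\le n^*$ for all $s\in[T',t]$. Consider $\Psi_t=\Psi_t(V_t^*)$ from \eqref{eq:Psi}. It has bounded jumps, and $\Psi_{T'}$ is negligible by \eqref{eq:early}. Removing vertices from $V^*_t$ only decreases it. Its only positive drift comes from flips to opinion $1$, and a vertex of $V_t^*$ makes these at rate at most $\lambda n^*$. So its drift is at most $\lambda n^*\Phi_t$. By \eqref{eq:Phi} and Lemma~\ref{lem:local},
\[
\Psi_\infty\lesssim\lambda^{10}N+\lambda\cdot ud\cdot du^2N\lesssim\frac{u^3}{\lambda}N.
\]

By Lemma~\ref{lem:local}, $\lesssim\lambda^9N$ vertices lie outside $V^*_\infty$ or have a $G_T$-neighbour outside it. A final holder of opinion $1$ in $V_\infty^*$ has degree $n_\infty(x)\le n^*\le1/\lambda$, so $\psi_\infty(x)\ge1/e$. Thus every other non-isolated member of the minority lies on an edge that contributes at least $e^{-2}$ to $\Psi_\infty$.

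The number of non-isolated members of the minority is therefore $\lesssim u^3N/\lambda$. The minority has at least $2uN$ members, so their proportion is $\lesssim u^2/\lambda$. This is at most $\varepsilon$ if $u\le\sqrt q\log^{-C}(1/q)$, with $C$ a large absolute constant and $q$ small.
\end{proof}

\end{document}
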